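\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}

\newtheorem{theorem}{Theorem}
\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\Real}{\mathop{\rm Re}\nolimits}
\newcommand{\Imag}{\mathop{\rm Im}\nolimits}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newcommand{\dv}{\mathop{\rm div}\nolimits}
\renewcommand{\labelenumi}{\roman{enumi})}

\title{Unfolding the Codimension-Two, Discontinuous, Andronov-Hopf Bifurcation in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We unfold an Andronov-Hopf bifurcation that takes place on the switching manifold of a piecewise-smooth, continuous system in $\mathbb{R}^N$. For $N=2$, Simpson and Meiss found a curve of saddle-node bifurcations of the Hopf cycle that separates from the grazing curve at sixth order. We prove this law in every dimension, for piecewise-$C^3$ systems. With more smoothness we then remove every nondegeneracy condition on the second half-system. A nondegenerate Hopf point gives at most three periodic orbits near the disc of Hopf cycles, and this is sharp. The possible orders of separation of the first saddle-node curve are exactly the numbers $2+4/n$, $n=1,2,\dots$, and the rationals in $(1,2]$. We also obtain a sharp bound for degenerate Hopf points.
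\end{abstract}

\section{Introduction}

Many models in mechanics, electronics and biology are continuous, but fail to be differentiable on a hypersurface called a {\em switching manifold} \cite{DiBu08}. When two parameters are varied, a curve of Hopf bifurcations can end because the equilibrium reaches this manifold. Simpson and Meiss \cite{SiMe08} unfolded this codimension-two point for planar, piecewise-$C^8$ systems. They assumed that the Lyapunov coefficient $a_0$ and the trace $\tau_R$ of the other half-system are nonzero. The Hopf cycle then grazes the switching manifold on a curve that is quadratically tangent to the Hopf curve. If $a_0\tau_R<0$, it is destroyed on a saddle-node curve that differs from the grazing curve only at sixth order.

They suggested that the same scalings hold in higher dimensions. Simpson, Kompala and Meiss \cite{SiKo09}, motivated by an eight-dimensional model of yeast growth, obtained the Hopf and grazing curves in $\mathbb{R}^N$. They reported that they could not obtain the saddle-node curve, and the problem is listed again in \cite{SiMe12}. The difficulty is that an orbit which crosses the switching manifold leaves the center manifold of the smooth half-system.

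There are several related results. Carmona {\em et al.}~\cite{CaFr05} studied the birth of a limit cycle from the edge of a disc of periodic orbits in three-dimensional piecewise-linear systems. Their criticality coefficient plays the role of our $\tau$; see also \cite{FrPo09} for a degenerate case with symmetry. Lu \cite{Lu26} counted the periodic orbits near a planar grazing cycle of finite multiplicity, assuming that the leading nonsmooth term of the return map is nonzero. Simpson \cite{Si26} treated the boundary Hopf point of three-dimensional Filippov systems, where the dynamics beyond grazing can be chaotic.

Here we solve the $N$-dimensional problem. Theorem \ref{th:branch} shows that the recurrent dynamics near the disc of Hopf cycles consists of the equilibrium and one branch of periodic orbits. Theorem \ref{th:six} gives the sixth-order law, with $\tau_R$ replaced by an explicit number $\tau$, and the exact number of periodic orbits. We then drop the condition $\tau\ne0$. Theorem \ref{th:count} gives a sharp bound on the number of periodic orbits that depends on neither the dimension nor the second half-system, and it allows $a_0=0$. Theorem \ref{th:exp} lists every exponent that can replace six.

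The theorems are stated in \S\ref{sec:prelim} and illustrated in \S\ref{sec:example}. The method is described in \S\ref{sec:outline}, the proofs occupy \S\ref{sec:proof} and \S\ref{sec:proof2}, and \S\ref{sec:conc} discusses the scope of the results.

\section{Preliminaries and Theorem Statements}
\label{sec:prelim}

As in \cite{SiMe08,SiKo09}, we take the switching manifold to be a coordinate hyperplane:
\begin{equation}
\dot x=\left\{\begin{array}{ll}
F^{(L)}(x;\mu,\eta), & x_1\le0\\
F^{(R)}(x;\mu,\eta), & x_1\ge0
\end{array}\right.\;,\qquad x\in\mathbb{R}^N,\quad N\ge2\;.
\label{eq:sys}
\end{equation}
The functions $F^{(L)}$ and $F^{(R)}$ are $C^k$ near the origin of $\mathbb{R}^{N+2}$, with $k\ge3$. They agree on $x_1=0$ and vanish at the origin. Let $A_L$ and $A_R$ be their Jacobians with respect to $x$ there. We assume:
\begin{itemize}
\item[(A1)] $A_L$ has simple eigenvalues $\pm\ri\omega$, $\omega>0$, and no others on the imaginary axis.
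\item[(A2)] The eigenvector $v$ for $\ri\omega$ has nonzero first component. We scale it so that $v_1=1$.
\end{itemize}
The left-half-system then has a $C^k$ equilibrium $x^*(\mu,\eta)$. Let $d=-x_1^*$, and let $\nu(\mu,\eta)$ be the real part of its eigenvalue near $\ri\omega$. If $(\mu,\eta)\mapsto(d,\nu)$ is nonsingular at the origin, a $C^k$ change of parameters gives our last assumption:
\begin{itemize}
\item[(A3)] $d(0,\eta)\equiv0$, $\ \sigma=d_\mu(0,0)>0$, and $\nu_\eta(0,0)=\frac12$.
\end{itemize}
Here and below, variables used as subscripts denote derivatives. The equilibrium lies in $x_1<0$ when $\mu>0$. The equation $\nu=0$ defines the $C^{k-1}$ Hopf curve
\[
\eta=h_1(\mu)=-2\nu_\mu(0,0)\,\mu+O(\mu^2)\;.
\]

Let $\mathcal{Y}$ be the hyperbolic invariant subspace of $A_L$, and let $A_h=A_L|_{\mathcal{Y}}$. Every $X\in\mathbb{R}^N$ has a unique representation
\[
X=\Real(zv)+y\;,\qquad z\in\mathbb{C},\quad y\in\mathcal{Y}\;.
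\]
Let $a_0$ be the Lyapunov coefficient of the left-half-system at $\mu=\eta=0$. That is, $a_0$ is the real part of the coefficient of $z|z|^2$ in its Hopf normal form, for this scaling of $z$. Let $\pi_c$ be the projection $X\mapsto\Real(zv)$, and define
\begin{equation}
\tau={\rm trace}(\pi_cA_R)=-2\Real\frac{\chi_R(\ri\omega)}{\chi_L'(\ri\omega)}\;,
\label{eq:tau}
\end{equation}
where $\chi_L(s)=\det(sI-A_L)$ and $\chi_R(s)=\det(sI-A_R)$. To see that the two expressions agree, note that continuity gives $A_R=A_L+be_1^{\sf T}$ for some vector $b=\Real(\beta v)+b_h$. The trace equals $\Real\beta$, and $\chi_R/\chi_L=1-e_1^{\sf T}(sI-A_L)^{-1}b$ has residue $-\beta/2$ at $\ri\omega$.

To leading order, the Hopf cycles that fit in the left half-space fill a disc centered at $x^*$. We study the neighborhood
\[
\mathcal{T}_\delta=x^*+d\,\mathcal{N}_\delta\;,\qquad
\mathcal{N}_\delta=\{X ~|~ |z|\le1+\delta,\ |y|\le\delta\}
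\]
of this disc. In all the theorems, $r_0-1>0$ is first chosen sufficiently small, then $\delta>0$, and then the ranges of $\mu$ and $\eta$. Unless stated otherwise, $\mu>0$.

\begin{theorem}~\\
Suppose (\ref{eq:sys}) satisfies (A1)--(A3) with $k\ge3$. There is a $C^1$ function $\mathcal{E}(r,\mu)$, $0\le r\le r_0$, with $\mathcal{E}(0,\mu)=h_1(\mu)$, and a branch of periodic orbits $\Gamma(r,\mu)$, $0<r\le r_0$, occurring at $\eta=\mathcal{E}(r,\mu)$, with the following properties.
\begin{enumerate}
\item Every periodic orbit in $\mathcal{T}_\delta$ belongs to the branch. The orbits that stay in $\mathcal{T}_\delta$ for all time lie on a two-dimensional Lipschitz surface. The limit set of any forward orbit in $\mathcal{T}_\delta$ consists only of periodic orbits and possibly $x^*$.
\item $\Gamma(r,\mu)$ has one nontrivial multiplier $\Lambda$ near $1$, and $\sgn(\Lambda-1)=-\sgn\mathcal{E}_r$. The other $N-2$ are near the eigenvalues of $\re^{2\pi A_h/\omega}$.
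\item There is $r_g(\mu)=1+O(\mu)$ such that $\Gamma$ lies in $x_1<0$ for $r<r_g$, grazes $x_1=0$ for $r=r_g$, and crosses it for $r>r_g$. The grazing curve $h_2(\mu)=\mathcal{E}(r_g,\mu)$ is $C^{k-1}$. With $\Lambda_g(\mu)$ the value of $\Lambda$ at grazing,
\begin{align}
h_2(\mu)&=h_1(\mu)-2a_0\sigma^2\mu^2+o(\mu^2)\;,\label{eq:h2}\\
\Lambda_g(\mu)&=1+\frac{4\pi a_0\sigma^2}{\omega}\mu^2+o(\mu^2)\;.\label{eq:Lg}
\end{align}
\end{enumerate}
\label{th:branch}
\end{theorem}

The quadratic tangency (\ref{eq:h2}) is due to \cite{SiMe08,SiKo09}.

\begin{theorem}~\\
Suppose (A1)--(A3) hold, $k\ge3$ and $\tau\ne0$.
\begin{enumerate}
\item The branch contains a nonhyperbolic crossing orbit if and only if $\tau(\Lambda_g(\mu)-1)<0$. This orbit is unique, and it undergoes a generic saddle-node bifurcation at
\begin{equation}
\eta=h_3(\mu)=h_2(\mu)-\frac{\omega^3+o(1)}{24\pi\tau^2}\,\big(\Lambda_g(\mu)-1\big)^3\;.
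\label{eq:cube}
\end{equation}
\item If $a_0\tau<0$, then $h_3$ is $C^{k-2}$ and
\begin{equation}
h_3(\mu)=h_2(\mu)-\frac{8\pi^2a_0^3\sigma^6}{3\tau^2}\mu^6+o(\mu^6)\;.
\label{eq:h3}
\end{equation}
The number of periodic orbits in $\mathcal{T}_\delta$ is two if $\eta$ is strictly between $h_1$ and $h_3$, one if $\eta=h_3$ or $a_0(\eta-h_1)\ge0$, and zero otherwise. Along the branch, $\Lambda-1$ has the sign of $a_0$ before the saddle-node and the sign of $\tau$ after it.
\item If $a_0\tau>0$, the number is one if $a_0(\eta-h_1)<0$ and zero otherwise, and $\Lambda-1$ has the sign of $a_0$.
\item If $N=2$, there is a neighborhood of the origin, independent of $\mu$ and $\eta$, that contains no periodic orbits for $\mu\le0$, and only those in $\mathcal{T}_\delta$ for $\mu>0$.
\end{enumerate}
\label{th:six}
\end{theorem}

For the planar normal form of \cite{SiMe08}, (A2) is automatic, $\sigma=\omega^{-2}$ and $\tau=\tau_R$. Then (\ref{eq:h3}) is the formula found there.

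The next two theorems impose no condition on $F^{(R)}$ beyond smoothness and continuity. Notice that $\Lambda_g$ does not depend on $F^{(R)}$.

\begin{theorem}~\\
Suppose (A1)--(A3) hold and $\Lambda_g(\mu)=1+K\mu^p+o(\mu^p)$, where $K\ne0$, $p\ge2$ is an integer and $k\ge2p+4$. Then $\mathcal{T}_\delta$ contains at most $\lfloor3p/2\rfloor$ periodic orbits. For every $p$, this bound is attained for all small $\mu$ by a piecewise-polynomial system with $N=p(p+1)/2$.

In particular, if $a_0\ne0$ and $k\ge8$ there are at most three periodic orbits, and three occur for $N=3$. If in addition $N=2$, there are at most two.
\label{th:count}
\end{theorem}

\begin{theorem}~\\
Suppose (A1)--(A3) hold, $k\ge8$ and $a_0\ne0$. For each $\mu$ the branch contains at most two nonhyperbolic orbits. When it contains at least one, let $h_3(\mu)$ be the value of $\eta$ at the one with least $r$. Suppose this happens for arbitrarily small $\mu$. Then, as $\mu\to0$ through such values,
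\[
h_3(\mu)=h_2(\mu)-\sgn(a_0)\,C\mu^q+o(\mu^q)\;,
\]
for some $C>0$ and some $q$ in the set
\[
\mathcal{Q}=\left\{2+\tfrac4n ~\middle|~ n=1,2,3,\dots\right\}\cup\big(\mathbb{Q}\cap(1,2]\big)\;.
\]
Furthermore,
\begin{enumerate}
\item $q=6$ if and only if $\tau\ne0$;
\item every $q\in\mathcal{Q}$ occurs for a curve of saddle-node bifurcations of a piecewise-polynomial system;
\item the exponents that occur for $N=2$ are exactly $6$, $4$ and $\frac83$.
\end{enumerate}
\label{th:exp}
\end{theorem}

\section{Example}
\label{sec:example}

For $z\in\mathbb{C}$ and $y\in\mathbb{R}$, let $x_1=\Real z+y-\mu$ and consider
\begin{equation}
\begin{split}
\dot z&=\left(\tfrac12\eta+\ri+\mu^2-|z|^2\right)z+(c_0-\ri)\max(x_1,0)\;,\\
\dot y&=-2y+\max(x_1,0)\;.
\end{split}
\label{eq:ex}
\end{equation}
This has the form (\ref{eq:sys}) in the coordinates $(x_1,\Imag z,y)$, with
\[
\omega=\sigma=1\;,\quad a_0=-1\;,\quad\tau=c_0\;,\quad h_1=-2\mu^2\;,\quad h_2=0\;.
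\]
If $c_0$ is a positive constant, Theorem \ref{th:six} gives one saddle-node curve, $\eta\sim\frac{8\pi^2}{3c_0^2}\mu^6$. If $c_0$ is a negative constant there is none. Since ${\rm trace}(A_R)=c_0-1$, the full trace does not decide between these cases.

Now put $c_0=\mu$, so that $\tau=0$. In Step 10 we show that the periodic orbit spending time $2\theta$ in $x_1>0$ occurs at
\begin{equation}
\eta=2\mu^2\theta^2-\frac{2}{3\pi}\mu\theta^3+\frac{4}{15\pi}\theta^5\;,
\label{eq:exE}
\end{equation}
up to a smooth factor $1+O(|\theta|+|\mu|)$ in each term. The critical points are $\theta\sim2\pi\mu$ and $\theta\sim\sqrt{3\mu/2}$. Hence there are two saddle-node curves,
\[
\eta\sim\frac{8\pi^2}{3}\mu^4\qquad\mbox{and}\qquad\eta\sim-\frac{\sqrt6}{5\pi}\mu^{5/2}\;.
\]
Between them there are three periodic orbits, two of which are stable.

\section{Proof Outline}
\label{sec:outline}

As in \cite{SiMe08,Si26}, we magnify phase space so that the switching manifold stays at a fixed distance from the equilibrium. In the limit $\mu=\eta=0$ the system is piecewise-linear and has a disc of periodic orbits. The jump in the Jacobian is not small. However, orbits near the disc experience it only for a short time on each revolution. The time-one map is therefore Lipschitz-close to a linear map, and this yields an invariant surface and a single branch.

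The Poincar\'e map is $C^1$, but has a $\frac32$-singularity at grazing \cite{DaNo00,DiBu01}. We avoid the singularity by using the time spent in $x_1>0$ as a coordinate, as is done with the closing equations of piecewise-linear systems \cite{CaFr05}. The crossing orbits then lie on a smooth graph $\eta=E(\theta,\mu)$, and the saddle-nodes are critical points of $E(\cdot,\mu)$.

When $\tau=0$ we have no control over the order to which $E(\theta,0)$ vanishes, so we expand in $\mu$ instead. Each Taylor coefficient in $\mu$ of the displacement function is analytic in $\theta$, although (\ref{eq:sys}) is only finitely smooth. It follows that $E-h_2$ is a sum of at most $p+1$ monomials with nonvanishing factors. This gives the upper bound and the list of exponents. For sharpness we add stable linear modes, which allow us to prescribe the monomials.

\section{Proof of Theorems \ref{th:branch} and \ref{th:six}}
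\label{sec:proof}

\noindent
{\bf Step 1:}~~~{\em Rescale and construct an invariant surface.}\\
By continuity $F^{(R)}=F^{(L)}+x_1W$, where $W$ is $C^{k-1}$ and equals $b$ at the origin. The substitution $x=x^*+dX$ gives
\begin{equation}
\dot X=f(X)=f^{(L)}(X)+u\,W(x^*+dX)\;,\qquad u=\max(X_1-1,0)\;,
\label{eq:scaled}
\end{equation}
where
\begin{equation}
f^{(L)}(X)=\int_0^1D_xF^{(L)}(x^*+s\,dX)\,X\,{\rm d}s\;.
\label{eq:fL}
\end{equation}
Let $f^{(R)}$ be the right side of (\ref{eq:scaled}) with $X_1-1$ in place of $u$. Both $f^{(L)}$ and $f^{(R)}$ are $C^{k-1}$ in $(X,\mu,\eta)$, for either sign of $\mu$. So are their flows $\varphi^{(L)}_t$ and $\varphi^{(R)}_t$. When $\mu=\eta=0$,
\begin{equation}
\dot z=\ri\omega z+\beta u\;,\qquad\dot y=A_hy+b_hu\;,\qquad\Real\beta=\tau\;.
\label{eq:pwl}
\end{equation}
The circle $|z|=1$, $y=0$ touches $X_1=1$ at $X_g=\Real v$.

Choose a cutoff $\zeta$ that equals $1$ on $\mathcal{N}_\delta$, vanishes outside $\mathcal{N}_{2\delta}$, and has Lipschitz constant $O(1/\delta)$. Consider
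\begin{equation}
\dot X=A_LX+\zeta\,bu+\zeta\,(f-A_LX-bu)\;,
\label{eq:cut}
\end{equation}
which agrees with (\ref{eq:scaled}) on $\mathcal{N}_\delta$. The last term vanishes at $X=0$, and has Lipschitz constant $O(\delta)$ if $|\mu|+|\eta|\le\delta^2$. Since $X_1=\Real z+e_1^{\sf T}y$, the term $\zeta bu$ has size $O(\delta)$ and Lipschitz constant $O(1)$. It is supported in a ball $B$ of radius $O(\sqrt\delta)$ about $X_g$.

Because $\dot z=\ri\omega z+O(\delta)$, every solution of (\ref{eq:cut}) spends time $O(\sqrt\delta)$ in $B$ during any unit time interval. The term $\zeta bu$ contributes to the difference of two solutions only while one of them is in $B$. By Gronwall's inequality and variation of constants, the time-one map is $\re^{A_L}+g$, where $g$ is bounded, $g(0)=0$ and ${\rm Lip}(g)=O(\sqrt\delta)$.

For such a map, the points whose full orbits have bounded $y$-component form the graph of a function $\psi:\mathbb{C}\to\mathcal{Y}$, with $\psi(0)=0$ and ${\rm Lip}(\psi)=O({\rm Lip}(g))$. This is the global center manifold theorem, cf.~\cite{Va89}. Indeed, for given $z_0$ these orbits are the solutions of the discrete variation of constants equations, which define a contraction in the norm $\sup_n\re^{-\gamma|n|}|X_n|$ for a small fixed $\gamma>0$. By its characterization, the graph is invariant under the flow of (\ref{eq:cut}) and contains every full orbit in $\mathcal{N}_\delta$.

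On the graph, $\dot z=\ri\omega z+O(\delta|z|)$ is a planar Lipschitz system. Thus $\arg z$ increases strictly, and the return map to the ray $z<0$ is an increasing homeomorphism. Two facts follow. First, a periodic orbit in $\mathcal{N}_\delta$ closes after one revolution and satisfies $|y|=O(\sqrt\delta)|z|$. Second, only the origin and the periodic orbits are chain recurrent, since a point that is moved by an increasing map of a line is not chain recurrent. The flow on a compact limit set is chain recurrent \cite{Co78}, so the claim about limit sets holds.

\medskip\noindent
{\bf Step 2:}~~~{\em Construct the branch.}\\
Since $e_1^{\sf T}A_LX_g=0$, both half-systems satisfy
\begin{equation}
\ddot X_1=-\omega^2+o(1)\qquad\mbox{as }(X,\mu,\eta)\to(X_g,0,0)\;.
\label{eq:concave}
\end{equation}
An orbit near the disc therefore meets $X_1=1$ at most twice per revolution. By dominated convergence, the flow of (\ref{eq:scaled}) along such orbits is $C^1$ in the initial point and the parameters. Its derivative solves the variational equation, with no jumps at the switching times.

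Use coordinates $(r,w)$ on the Poincar\'e section
\[
\Pi=\{\,r(-\Real v+w) ~|~ r>0,\ w\in\mathcal{Y}\,\}\;,
\]
and write the return map as $\mathcal{P}(r,w)=(r\rho,\hat w)$. The functions $\rho$ and $\hat w$ are $C^1$ near the compact segment $0\le r\le1$, $w=0$, $\mu=\eta=0$. At $r=0$ this holds because $X/r$ obeys (\ref{eq:fL}) with $rd$ in place of $d$. On the segment,
\[
\rho=1\;,\quad\hat w=0\;,\quad\rho_r=0\;,\quad\rho_w=0\;,\quad\hat w_r=0\;,\quad\hat w_w=\re^{2\pi A_h/\omega}\;.
\]
By the implicit function theorem, $\hat w=w$ has a unique small solution $w(r,\mu,\eta)$. Let $\Delta(r,\mu,\eta)$ be the value of $\rho-1$ there.

For $r<1$, $\mu=0$ and small $\eta$, the motion is linear and takes place in an eigenplane. So $\rho=\exp(2\pi\nu/(\omega+O(\eta)))$, and $\Delta_\eta=\pi/\omega$ on the whole segment. Hence $\Delta=0$ defines a unique $C^1$ function $\eta=\mathcal{E}(r,\mu)$, and this is the branch. Together with Step 1, uniqueness proves (i) of Theorem \ref{th:branch}.

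From now on $o(1)$ refers to the limit in which $\mu$, $\eta$ and $\max(r-1,0)$ tend to zero. At a fixed point, $D\mathcal{P}={\rm diag}(1,\re^{2\pi A_h/\omega})+o(1)$. Taking a Schur complement gives $\det(D\mathcal{P}-I)=r\Delta_r\det(\hat w_w-I)$. Therefore
\begin{equation}
\Lambda-1=(1+o(1))\,r\Delta_r=-\left(\frac\pi\omega+o(1)\right)r\,\mathcal{E}_r\;,
\label{eq:mult}
\end{equation}
which proves (ii).

\medskip\noindent
{\bf Step 3:}~~~{\em Parametrize the crossing orbits by flight time.}\\
Suppose the orbit from $X_0=r(-\Real v+w)$ reaches $X_1=1$ at time $t_0$ and spends time $2\theta/\omega\ge0$ in $X_1\ge1$. With $S=\varphi^{(L)}_{t_0}(X_0)$, we have
\begin{equation}
S_1=1\;,\qquad\int_0^1f^{(R)}_1\big(\varphi^{(R)}_{2s\theta/\omega}(S)\big)\,{\rm d}s=0\;.
\label{eq:entry}
\end{equation}
Conversely, by (\ref{eq:concave}), every nearby solution of (\ref{eq:entry}) with $\theta\ge0$ describes such an orbit. When $(\theta,w,\mu,\eta)=0$, the equations read
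\[
-r\cos\omega t_0=1\;,\qquad r\omega\sin\omega t_0+b_1(S_1-1)=0\;.
\]
Their Jacobian determinant at $(r,t_0)=(1,\pi/\omega)$ is $-\omega^2$. So $r$ and $t_0$ are $C^{k-1}$ functions of $(\theta,w,\mu,\eta)$, for either sign of $\theta$. Composing the three smooth flows shows that the same is true of $\rho$ and $\hat w$.

We solve $\hat w=w$ as before. This gives $C^{k-1}$ functions $r=R(\theta,\mu,\eta)$ and $\rho-1=D(\theta,\mu,\eta)$, with
\begin{equation}
D(\theta,\mu,\eta)=\Delta(R(\theta,\mu,\eta),\mu,\eta)\qquad\mbox{for }\theta\ge0\;.
\label{eq:D}
\end{equation}
The construction allows extra parameters, and $D$ is analytic whenever $f^{(L)}$ and $f^{(R)}$ are.

Measure $t$ from the middle of the excursion. By (\ref{eq:concave}),
\begin{equation}
u=\left(\tfrac12+o(1)\right)(\theta^2-\omega^2t^2)\;,\qquad|t|\le\theta/\omega\;,
\label{eq:bump}
\end{equation}
and the entry velocity is $\dot X_1=(\omega+o(1))\theta$. So the maximum of $X_1$ along the left-half-flow through $S$ is $1+(\frac12+o(1))\theta^2$. Along the curve $w=w(r,\mu,\eta)$, this maximum is a $C^1$ function of $r$ with derivative $1+o(1)$. Thus $R(\theta,\mu,\eta)-R(0,\mu,\eta)=(\frac12+o(1))\theta^2$. Since $R$ is $C^2$,
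\begin{equation}
R_\theta=(1+o(1))\,\theta\;,\qquad D_\theta=(1+o(1))\,\theta\,\Delta_r\qquad(\theta\ge0)\;.
\label{eq:Rtheta}
\end{equation}

By (\ref{eq:D}), $D_\eta(0,0,0)=\pi/\omega$. Hence $D=0$ defines a $C^{k-1}$ function $\eta=E(\theta,\mu)$. By (\ref{eq:mult}) and (\ref{eq:Rtheta}),
\begin{equation}
E_\theta=-\left(\frac\omega\pi+o(1)\right)\theta\,(\Lambda-1)\qquad(\theta\ge0)\;.
\label{eq:Etheta}
\end{equation}
In particular, $r=R(\theta,\mu,E)$ has $\theta$-derivative $(1+o(1))\theta$. The orbits of the branch that meet the switching manifold are therefore exactly those with $r\ge r_g=R(0,\mu,E(0,\mu))$. They correspond to an interval $0\le\theta\le\theta_0$, and $h_2(\mu)=E(0,\mu)$ is $C^{k-1}$. Integrating $D_\eta$ from $h_2$ to $E$ gives
\begin{equation}
E(\theta,\mu)-h_2(\mu)=-V(\theta,\mu)\,D(\theta,\mu,h_2(\mu))\;,
\label{eq:EV}
\end{equation}
where $V$ is $C^{k-2}$ and $V(0,0)=\omega/\pi$.

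Finally, for (\ref{eq:pwl}) we have $\frac{\rm d}{{\rm d}t}|z|=\Real(\beta\bar z/|z|)\,u=(\tau+o(1))u$. Integrating with (\ref{eq:bump}), we obtain
\begin{equation}
D(\theta,0,0)=\frac{2\tau}{3\omega}\theta^3+o(\theta^3)\;,\qquad
E(\theta,0)=-\frac{2\tau}{3\pi}\theta^3+o(\theta^3)\;.
\label{eq:cubic}
\end{equation}

\medskip\noindent
{\bf Step 4:}~~~{\em Describe the orbits that do not cross.}\\
We use the Hopf theorem in the form of \cite{CrRa77}. Seek solutions $x^*+aZ(\Omega t)$ of the left-half-system, where $Z$ is $2\pi$-periodic and its $z$-component has first Fourier coefficient $1$. The equation for $Z$ is
\[
\Omega Z'=\int_0^1D_xF^{(L)}(x^*+saZ)\,Z\,{\rm d}s\;.
\]
By (A1), (A3) and the implicit function theorem, it determines $Z$, $\Omega$ and $\eta=\mathcal{H}(a,\mu)$ as $C^{k-1}$ functions of $(a,\mu)$. At $a=\mu=0$ we have $Z(s)=\Real(\re^{\ri s}v)$. Also $\mathcal{H}(0,\mu)=h_1(\mu)$, and the symmetry $(a,Z(s))\mapsto(-a,-Z(s+\pi))$ shows that $\mathcal{H}$ is even in $a$. The classical formula for the direction of bifurcation is $\mathcal{H}_{aa}(0,0)=-4a_0$.

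Put $a=\sigma\mu\alpha$ with $0\le\alpha\le2$. In the variable $X$, the orbit meets $\Pi$ at $r=\alpha(1+O(\mu))$, with $\partial r/\partial\alpha=1+o(1)$. It is an orbit of the full system until it first touches $X_1=1$, at $\alpha=1+O(\mu)$. By uniqueness of the branch,
\begin{equation}
\mathcal{E}(r,\mu)=\mathcal{H}(\sigma\mu\alpha,\mu)\;,\qquad
\mathcal{E}_r=\big(-4a_0\sigma^2+o(1)\big)\mu^2r\qquad(0\le r\le r_g)\;.
\label{eq:inner}
\end{equation}
This gives $\mathcal{E}(0,\mu)=h_1(\mu)$ and (\ref{eq:h2}). With (\ref{eq:mult}) it gives (\ref{eq:Lg}). Theorem \ref{th:branch} is proved.

\medskip\noindent
{\bf Step 5:}~~~{\em Compute $h_3$ when $\tau\ne0$.}\\
For a crossing orbit, $D\mathcal{P}$ is obtained by multiplying the derivatives of three smooth flows and projecting onto $\Pi$. Hence $\Lambda$ extends to a $C^{k-2}$ function of $(\theta,\mu)$ near the origin. Integrating (\ref{eq:Etheta}) at $\mu=0$ and comparing with (\ref{eq:cubic}) yields
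\[
\Lambda_\theta(0,0)=2\tau/\omega\;.
\]
So $\Lambda=1$ has a unique solution, which is $C^{k-2}$:
\[
\theta_*(\mu)=-\left(\frac{\omega}{2\tau}+o(1)\right)\big(\Lambda_g(\mu)-1\big)\;.
\]
It represents a crossing orbit exactly when $\theta_*>0$. In that case $\mathcal{P}$ is $C^2$ near the orbit, and the saddle-node is generic because $\Delta_\eta\ne0$ and $\Lambda_\theta\ne0$. By (\ref{eq:Etheta}),
\[
h_3-h_2=-\left(\frac{2\tau}{\pi}+o(1)\right)\int_0^{\theta_*}\theta(\theta-\theta_*)\,{\rm d}\theta
=\left(\frac{\tau}{3\pi}+o(1)\right)\theta_*^3\;.
\]
This is (\ref{eq:cube}), and substituting (\ref{eq:Lg}) gives (\ref{eq:h3}).

Suppose $a_0\ne0$. By (\ref{eq:inner}), $\mathcal{E}_r$ has the sign of $-a_0$ on $(0,r_g]$. It keeps this sign if $a_0\tau>0$, and changes sign exactly once if $a_0\tau<0$. By (\ref{eq:cubic}), $E(\theta,0)$ has the sign of $-\tau$ for $0<\theta\le\theta_0$. Consequently $\mathcal{E}(r_0,\mu)$ is bounded away from zero. Moreover, every solution of $E(\theta,\mu)=\eta$ has $\theta\to0$ as $(\mu,\eta)\to0$, so its orbit lies in $\mathcal{T}_\delta$. The counts in (ii) and (iii) follow, and the signs of $\Lambda-1$ come from (\ref{eq:mult}).

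\medskip\noindent
{\bf Step 6:}~~~{\em Exclude other periodic orbits in the plane.}\\
Let $N=2$ and $\tau\ne0$. Take any sequence of periodic orbits $\Gamma_n$ that shrink to the origin while the parameters tend to zero, with $\mu$ of either sign. It suffices to show that along a subsequence $\mu>0$ and $\Gamma_n\subset\mathcal{T}_\delta$.

The divergence integrates to zero over the interior of $\Gamma_n$. It tends to $0$ on the left and to $\tau$ on the right. Hence $\Gamma_n$ enters $x_1<0$, and
\begin{equation}
\mbox{(area enclosed on the right)}=o\big(\mbox{area enclosed on the left}\big)\;.
\label{eq:area}
\end{equation}
Put $x=x^*+\ell_nX$, with $\ell_n>0$ chosen so that the maximum of $|z|$ on $\Gamma_n\cap\{x_1\le0\}$ is $1$. The switching line becomes $X_1=\kappa_n=d/\ell_n\ge-1$. The scaled area on the left is bounded, so by (\ref{eq:area}) the scaled area on the right tends to zero. Pass to a subsequence along which $\kappa_n\to\kappa\in[-1,\infty]$ and the maximizing points converge.

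Suppose $\kappa<1$. The scaled fields converge locally uniformly to $A_LX+b\max(X_1-\kappa,0)$. The orbit of the limit point cannot stay in $X_1\le\kappa$, since it would then be the circle $|z|=1$. So it passes through a regular point with $X_1>\kappa$. Fix a small flow box about this point. For large $n$, $\Gamma_n$ passes near its center, and meets the transversal only once because it is a planar periodic orbit. One side of the box therefore lies inside $\Gamma_n$. This contradicts the area estimate.

Hence $\kappa\ge1$, so that $\mu>0$ and $\ell_n\le(1+o(1))d$. In the scaling of Step 1, the left part of $\Gamma_n$ has $|z|\le1+o(1)$. Any excursion to the right starts within $o(1)$ of $X_g$, and stays within $o(1)$ of it by (\ref{eq:concave}). Thus $\Gamma_n\subset\mathcal{T}_\delta$ for large $n$. This completes the proof of Theorem \ref{th:six}. $\Box$

\section{Proof of Theorems \ref{th:count} and \ref{th:exp}}
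\label{sec:proof2}

By a {\em unit} we mean a continuous function that is nonzero at the origin.

\medskip\noindent
{\bf Step 7:}~~~{\em Write $E-h_2$ as a sum of at most $p+1$ terms.}\\
By (\ref{eq:Rtheta}) and (\ref{eq:mult}), $D(\theta,\mu,h_2(\mu))=\theta^2G(\theta,\mu)$, where $G$ is $C^{k-3}$ and $G(0,\mu)=(\frac12+o(1))(\Lambda_g-1)$. Taylor's theorem gives
\[
G(\theta,\mu)=\sum_{i=0}^{p-1}\mu^ig_i(\theta)+\mu^pG_p(\theta,\mu)\;,\qquad g_i(0)=0\;,\quad G_p(0,0)=K/2\;.
\]
Here $G_p$ is $C^{p+1}$, because $k-3-p\ge p+1$.

We claim that each $g_i$ is analytic. Along $\eta=h_2(\mu)$, the point $x^*+s\,dX$ vanishes at $\mu=0$, and its $\mu$-derivatives are affine in $X$. So the Taylor coefficients in $\mu$ of $f^{(L)}$ and of $W(x^*+dX)$ are polynomials in $X$. Each of these two functions is thus a polynomial in $(X,\mu)$ plus $\mu^p$ times a $C^1$ function. Replace this factor $\mu^p$ by an independent parameter $\varepsilon$. Step 3 then produces a $C^1$ function $\hat D(\theta,\mu,\varepsilon)$ that is analytic when $\varepsilon=0$. Since
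\[
D(\theta,\mu,h_2(\mu))=\hat D(\theta,\mu,\mu^p)=\hat D(\theta,\mu,0)+O(\mu^p)\;,
\]
the claim follows.

Each $g_i$ is therefore either identically zero or a positive power of $\theta$ times an analytic unit. By (\ref{eq:EV}),
\begin{equation}
E-h_2=\sum_{i\in I}\mu^i\theta^{j_i+2}U_i(\theta,\mu)\;,\qquad
\frac{E_\theta}{\theta}=\sum_{i\in I}\mu^i\theta^{j_i}V_i(\theta,\mu)\;.
\label{eq:few}
\end{equation}
Here $p\in I\subset\{0,\dots,p\}$, $j_p=0$, and $j_i\ge1$ for $i<p$. The $U_i$ are $C^{p+1}$ units, and $V_i=(j_i+2)U_i+\theta\,\partial_\theta U_i$ are $C^p$ units.

\medskip\noindent
{\bf Step 8:}~~~{\em Count the critical points of the branch.}\\
We apply the derivation-division algorithm \cite{Ro98} to the second sum in (\ref{eq:few}). First merge terms with equal powers of $\theta$. Each merged term is again a monomial times a unit, because the lowest power of $\mu$ can be factored out. Now divide by the term with the lowest power of $\theta$, and differentiate in $\theta$. The result is a sum of the same kind with one term fewer, whose units have lost one derivative. After at most $p$ rounds one term is left, and it has no zeros for small $\theta,\mu>0$. By Rolle's theorem, $E_\theta$ has at most $|I|-1\le p$ zeros in $(0,\theta_0]$.

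Next consider $0<r<r_g$. Let $l$ be the order of vanishing of $\mathcal{H}(a,\mu)-h_1(\mu)$ at the origin. If $l>p$, then (\ref{eq:inner}) and (\ref{eq:mult}) would give $\Lambda_g-1=O(\mu^{p+1})$. So $l\le p$. By Taylor's theorem,
\[
\mu^{-l}\big(\mathcal{H}(\sigma\mu\alpha,\mu)-h_1(\mu)\big)
\]
converges in $C^l[-2,2]$ to a nonzero even polynomial in $\alpha$ that vanishes at $0$. Let its degree be $2s$, where $2\le2s\le p$. For small $\mu$, the derivative of order $2s$ of the displayed function has no zeros. Its first derivative is odd and has at most $2s-1$ zeros, so it has at most $s-1$ positive ones.

Since $\Lambda_g\ne1$, the point $r_g$ is not critical. Altogether, the $C^1$ function $\mathcal{E}(\cdot,\mu)$ has at most $p+\lfloor p/2\rfloor-1$ critical points in $(0,r_0]$. It therefore takes each value at most $\lfloor3p/2\rfloor$ times. This is the upper bound in Theorem \ref{th:count}. If $a_0\ne0$, then $p=2$ by (\ref{eq:Lg}). There are then at most two nonhyperbolic orbits, and they are crossing orbits.

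\medskip\noindent
{\bf Step 9:}~~~{\em Find the possible exponents.}\\
When $a_0\ne0$, (\ref{eq:few}) reads
\begin{equation}
E-h_2=\mu^2\theta^2U_2+\mu\theta^{j+2}U_1+\theta^{m+2}U_0\;,\qquad j,m\in\{1,2,\dots,\infty\}\;,
\label{eq:three}
\end{equation}
where $\infty$ marks an absent term. Let $K_i=U_i(0,0)$. Then $K_2=-2a_0\sigma^2$, and by (\ref{eq:cubic}), $m=1$ exactly when $\tau\ne0$. After multiplying (\ref{eq:three}) by $-1$ if necessary, we may suppose $K_2>0$.

Critical points tend to $\theta=0$ with $\mu$, because elsewhere the term with the lowest power of $\mu$ dominates $E_\theta$. As positive critical points are assumed to exist, $n=\min(m,2j)$ is finite. Put $\theta=\mu^{2/n}s$. Then $\mu^{-2-4/n}(E-h_2)$ converges in $C^2$, on bounded intervals, to
\[
\Phi(s)=K_2s^2+K_1s^{j+2}+K_0s^{m+2}\;,
\]
where the second term is kept only if $2j=n$, and the third only if $m=n$. Also $E_\theta/(\mu^2\theta)\to\Phi'(s)/s$ uniformly on bounded intervals. If $m\le2j$, critical points cannot have $s\to\infty$, since the last term of (\ref{eq:three}) would then dominate $E_\theta$.

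Suppose first that $\Phi'$ has a positive zero, and let $s_1$ be the least one. If it is simple, the first critical point has $s\to s_1$. If it is not simple, then $m=2j$ and $\Phi'(s)/s$ is a quadratic in $s^j$ with a double root. In that case all positive critical points have $s\to s_1$. Since $\Phi$ increases on $(0,s_1)$, in both cases
\begin{equation}
q=2+\frac4n\;,\qquad C=\Phi(s_1)>0\;.
\label{eq:qA}
\end{equation}

Suppose instead that $\Phi'>0$ on $(0,\infty)$. Then critical points have $s\to\infty$, so $m>2j$ and $K_1>0$. At these points the first term of (\ref{eq:three}) is negligible compared with the second. Hence $m<\infty$, $K_0<0$, and
\[
(j+2)K_1\mu\sim-(m+2)K_0\theta^{m-j}\;,\qquad E-h_2\sim\frac{m-j}{m+2}\,K_1\mu\theta^{j+2}\;.
\]
This gives $C>0$ and
\begin{equation}
q=1+\frac{j+2}{m-j}\;.
\label{eq:qB}
\end{equation}
If $m=2j+1$ then $q=2+4/(2j+2)$, and if $m\ge2j+2$ then $1<q\le2$. Thus $q\in\mathcal{Q}$ in every case, and $q=6$ exactly when $m=1$. This proves Theorem \ref{th:exp} apart from (ii) and (iii).

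\medskip\noindent
{\bf Step 10:}~~~{\em Construct systems with prescribed terms.}\\
Let $P$ be a real polynomial of degree at most $p/2$, with $P(1)=0$ and $P'(1)\ne0$. For $\lambda_1,\dots,\lambda_n>0$ and $c=(c_0,\dots,c_n)\in\mathbb{R}^{n+1}$, consider
\begin{equation}
\begin{split}
\dot z&=\left(\tfrac12\eta+\ri+\mu^pP(|z|^2/\mu^2)\right)z+(c_0-\ri)\max(x_1,0)\;,\\
\dot y_i&=-\lambda_iy_i+c_i\max(x_1,0)\;,\qquad i=1,\dots,n\;,
\end{split}
\label{eq:model}
\end{equation}
where $x_1=\Real z+\sum y_i-\mu$. This system is piecewise-polynomial. It satisfies (A1)--(A3) with $N=n+2$, $d=\mu$, $\omega=1$ and $\tau=c_0$. The grazing cycle is $|z|=\mu$, $y=0$, so
\[
h_2=0\;,\qquad\Lambda_g=\exp\big(4\pi P'(1)\mu^p\big)\;.
\]
Set $\eta=0$ and rescale as in Step 1. Then $\mu$ appears only through $\varepsilon=\mu^p$, and $D=D(\theta;c,\varepsilon)$ is analytic. By (\ref{eq:Rtheta}) and (\ref{eq:mult}),
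\begin{equation}
D(\theta;c,\varepsilon)=D(\theta;c,0)+\varepsilon\theta^2U\;,
\label{eq:split}
\end{equation}
where $U$ is analytic and equals $2\pi P'(1)$ at $\theta=\varepsilon=0$. Write $D(\theta;c,0)=\sum_{l\ge3}\gamma_l(c)\theta^l$. By (\ref{eq:cubic}), $\gamma_3=\frac23c_0$.

Now let $\varepsilon=c_0=0$. Then $\frac12\frac{\rm d}{{\rm d}t}|z|^2=u\Real\dot z=u(\dot X_1-\sum\dot y_i)$. The integral of $u\dot X_1$ over an excursion is zero, so
\begin{equation}
\tfrac12r^2(\rho^2-1)=-\sum_{i=1}^nc_i\int u\,\dot Y_i\,{\rm d}t\;.
\label{eq:energy}
\end{equation}
Here $y_i=c_iY_i$, where $\dot Y_i=-\lambda_iY_i+u$ and the final value of $Y_i$ is $\rho$ times its initial value. In particular $Y_i=O(\theta^3)$. By (\ref{eq:bump}), each integral in (\ref{eq:energy}) is $\frac4{15}\theta^5+o(\theta^5)$. Hence
\begin{equation}
\gamma_4=0\;,\qquad\gamma_5=-\tfrac4{15}(c_1+\dots+c_n)\qquad\mbox{when }c_0=0\;.
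\label{eq:g45}
\end{equation}
The example (\ref{eq:ex}) has $p=2$, $P(s)=1-s$ and $n=c_1=1$. So (\ref{eq:exE}) follows from $\gamma_3=\frac23c_0$, (\ref{eq:split}), (\ref{eq:g45}) and (\ref{eq:EV}).

When $c=0$ the orbit is closed and explicit. It has $u=\frac12(\theta^2-t^2)$ for $|t|\le\theta$, $r^2=1+\theta^2$, and period $T=2\pi+2\theta-2\arctan\theta$. By (\ref{eq:energy}),
\[
\frac{\partial D}{\partial c_i}(\theta;0,0)=-\frac{M(\theta,\lambda_i)}{1+\theta^2}\;,\qquad i=1,\dots,n\;,
\]
where $M(\theta,\lambda)=\int u\dot Y\,{\rm d}t$ and $Y$ is the $T$-periodic solution of $\dot Y=-\lambda Y+u$. Solving for $Y$ and symmetrizing gives
\[
M=\frac4{15}\theta^5-\lambda\int_{-\theta}^{\theta}\!\int_{-\theta}^{\theta}u(t)u(s)
\left(\frac{\re^{-\lambda|t-s|}}{2}+\frac{\cosh\lambda(t-s)}{\re^{\lambda T}-1}\right){\rm d}s\,{\rm d}t\;.
\]
Scale $t$ and $s$ by $\theta$. The part containing $\cosh$ is then analytic on a fixed small complex disc about $\theta=0$, and is $O(\re^{-\lambda})$ there as $\lambda\to\infty$. By Cauchy's estimate, for $l\ge0$ the coefficient of $\theta^{6+l}$ in $M$ is
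\[
\frac{(-\lambda)^{l+1}}{8\,l!}\int_{-1}^1\!\int_{-1}^1(1-t^2)(1-s^2)|t-s|^l\,{\rm d}s\,{\rm d}t+O(\re^{-\lambda})\;.
\]
Thus the coefficients of $\theta^5,\dots,\theta^{n+4}$ are asymptotic to nonzero multiples of $1,\lambda,\dots,\lambda^{n-1}$. They are linearly independent functions of $\lambda$, so we can choose $\lambda_1,\dots,\lambda_n$ to make their matrix of values nonsingular. Division by $1+\theta^2$ acts on these coefficients by an invertible triangular matrix.

It follows that the $\gamma_l$ with $l\in J=\{3,5,6,\dots,n+4\}$ are analytic coordinates near $c=0$. Moreover $D(\theta;0,0)\equiv0$, and $\gamma_4$ is divisible by $\gamma_3$ by (\ref{eq:g45}). Therefore
\begin{equation}
D=\mu^p\theta^2U+\sum_{l\in J}\gamma_l\,\theta^l\,(1+O(\theta))\;,
\label{eq:free}
\end{equation}
with analytic error terms. We may prescribe the $\gamma_l$, $l\in J$, to be any small analytic functions of $\mu$, by letting $c$ depend on $\mu$.

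\medskip\noindent
{\bf Step 11:}~~~{\em Show that the bound and all the exponents are attained.}\\
Choose $P$ with $\lfloor p/2\rfloor$ simple roots in $(0,1]$, including $1$, and with $P'(1)>0$. At $\eta=0$ these roots give $\lfloor p/2\rfloor$ periodic orbits that do not cross. Let $l_i=2+i(i+1)/2$, and take $n=l_p-4$, so that $N=p(p+1)/2$. The numbers $l_1,\dots,l_p$ are $3,5,8,\dots$ and belong to $J$. Set $\gamma_{l_i}=(-1)^i\mu^{p-i}$ for $1\le i\le p$, and set the other $\gamma_l$, $l\in J$, to zero. Up to positive units, (\ref{eq:free}) becomes
\[
\sum_{i=0}^p(-1)^i\mu^{p-i}\theta^{l_i}\;.
\]
The ratio of the sizes of terms $i$ and $i-1$ is $\theta^i/\mu$. So term $i$ dominates at $\theta=\mu^{2/(2i+1)}$. Hence $D$ changes sign $p$ times, at values of $\theta$ that tend to zero with $\mu$. This gives $p$ crossing orbits in $\mathcal{T}_\delta$, and $\lfloor3p/2\rfloor$ periodic orbits in all.

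For Theorem \ref{th:exp}(ii), take $p=2$, $P(s)=s-1$, enough variables $y_i$, and a small constant $\gamma_*>0$. In each case below, the $\gamma_l$ that are not mentioned are zero.
\begin{itemize}
\item For $q=2+4/m$ with $m\ne2$, take $\gamma_{m+2}=-\gamma_*$ and use (\ref{eq:qA}).
\item For $q=4$, take $\gamma_3=-\mu$ and use (\ref{eq:qA}).
\item For rational $q\in(1,2]$, write $q-1=(j+2)/l$ with integers $j\ge3$ and $l\ge j+2$. Put $m=j+l$, take $\gamma_{j+2}=\mu$ and $\gamma_{m+2}=-\gamma_*$, and use (\ref{eq:qB}).
\end{itemize}
In each case $E_\theta$ changes sign for all small $\mu$. The zero comes from a balance of two different powers of $\theta$, so it is simple and gives a generic saddle-node bifurcation.

\medskip\noindent
{\bf Step 12:}~~~{\em Treat the planar case with $\tau=0$.}\\
Let $N=2$, $a_0\ne0$ and $\tau=0$, and put $z=\xi_1+\ri\xi_2$. Then (\ref{eq:pwl}) is Hamiltonian, with
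\[
H=\tfrac12\omega|z|^2+\tfrac12(\Imag\beta)\,u^2\;,\qquad u=\max(\xi_1-1,0)\;.
\]
So $g_0\equiv0$, that is, $m=\infty$ in (\ref{eq:three}). By Step 8 the branch has at most one critical point, and there are at most two periodic orbits. Together with Theorem \ref{th:six}, this completes the proof of Theorem \ref{th:count}.

It remains to find $j$. Along $\eta=h_2(\mu)$ we have $\nu=O(\mu^2)$ by (\ref{eq:h2}). Hence
\[
\dv f^{(L)}=\mu L_1(X)+O(\mu^2)\;,\qquad\dv f^{(R)}-\dv f^{(L)}=\mu L_2(X)+O(\mu^2)\;,
\]
where $L_1$ is linear and $L_2$ is affine. Apply the divergence theorem to the region bounded by one revolution of an orbit and a segment of $\Pi$. The flux through the segment is $D$ times a positive unit. Dividing by $\mu$ and letting $\mu\to0$, we find that $\theta^2g_1(\theta)$ is a positive unit times
\begin{equation}
\iint_{\mathcal{R}}L_1+\iint_{\mathcal{R}_+}L_2\;.
\label{eq:mel}
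\end{equation}
Here $\mathcal{R}$ is the interior of the closed orbit of (\ref{eq:pwl}), and $\mathcal{R}_+=\mathcal{R}\cap\{\xi_1>1\}$.

Both regions are symmetric in $\xi_2$. Also $\iint_{\mathcal{R}}\partial H/\partial\xi_1=0$, because $H$ is constant on the boundary. This says that $\omega\iint_{\mathcal{R}}\xi_1=-\Imag\beta\iint_{\mathcal{R}_+}u$. So (\ref{eq:mel}) is a linear combination, with constant coefficients, of $\iint_{\mathcal{R}_+}1$ and $\iint_{\mathcal{R}_+}u$. These have exact orders $\theta^3$ and $\theta^5$. Hence $j\in\{1,3,\infty\}$. If $j=\infty$ there is no positive critical point, and otherwise (\ref{eq:qA}) gives $q=4$ or $q=\frac83$.

Finally, consider
\[
\dot z=\left(\tfrac12\eta+\ri+\mu^2-|z|^2\right)z+\Psi\;,\qquad x_1=\Real z-\mu\;.
\]
With $\Psi=\max(x_1,0)$, Theorem \ref{th:six} gives $q=6$. With $\Psi=\mu\max(x_1,0)$ we have $L_1=0$ and $L_2=1$. With $\Psi=\max(x_1,0)^2$ we have $L_1=0$ and $L_2=2(\xi_1-1)$. In these two cases $K_1<0<K_2$, with $j=1$ and $j=3$ respectively. So $q=4$ and $q=\frac83$ occur, and Theorem \ref{th:exp} is proved. $\Box$

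\section{Conclusions}
\label{sec:conc}

The planar unfolding of Simpson and Meiss holds near the disc of Hopf cycles in every dimension. At leading order the right-half-system enters only through $\tau$, which by (\ref{eq:tau}) can be computed from two characteristic polynomials. For a nondegenerate Hopf point, a saddle-node curve follows grazing at sixth order exactly when $\tau\ne0$. When $\tau=0$ the first saddle-node curve, if present, is still tangent to the grazing curve, but its exponent is at most four. A third periodic orbit is then possible once $N\ge3$, and a fourth is not.

The restriction to $\mathcal{T}_\delta$ is needed when $N\ge3$. For instance, let $F^{(L)}$ and $F^{(R)}$ have the form $Ax-\mu e_3$, where the matrices are in observer companion form with characteristic polynomials $(s^2-\eta s+1)(s+1)$ and $(s^2+4)(s+2)$. Then $\tau=\frac32$, yet for $\mu<0$ the right half-space contains a continuum of periodic orbits. Assumption (A2) is also needed: if $\dot x_1=-x_1-\mu$ decouples from the other equations, the Hopf cycle never grazes.

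Some questions remain. Our examples for large $p$, and for most exponents in $\mathcal{Q}$, use many dimensions. We have not determined which exponents occur for a given $N\ge3$, nor the best bound for a given $N$ when $p\ge3$.

\end{document}
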